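\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\al}{{\alpha}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\ka}{{\kappa}}
\newcommand{\hk}{{\widehat\kappa}}
\newcommand{\ph}{{\varphi}}
\newcommand{\lm}{{\lambda}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\PCPS}{polygonal complex with planar substructures}
\newcommand{\PCPSs}{polygonal complexes with planar substructures}

\begin{document}
\title[Isoperimetry beyond bounded geometry]{Isoperimetry and spectrum of polygonal complexes with planar substructures beyond bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

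\begin{abstract}
Keller, Peyerimhoff and Pogorzelski proved that a {\PCPS} has positive Cheeger constant if its sectional corner curvature is negative, its degrees are bounded and every geodesic ray lies in an apartment. We prove an explicit isoperimetric inequality which needs neither degree bounds nor the assumption on rays. It yields a universal spectral gap and an explicit Cheeger bound for balanced complexes. We also extend Oh's sharp comparison theorem from tessellations to these complexes, and we show that negative face curvature suffices for a positive Cheeger constant when the degrees are bounded. Finally, we prove the Donnelly-Li theorem for all locally finite complexes of this class and sharpen the eigenvalue asymptotics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The effect of negative combinatorial curvature on a planar tessellation is well understood. It forces a positive Cheeger constant \cite{Hi,Woe,Zu}, and explicit bounds are given in \cite{KP}. The constants of the regular tessellations were computed in \cite{HJL,HS}, and Oh \cite{Oh} proved that they are minimal among all tessellations with the same lower bounds on the degrees. If the curvature tends to $-\infty$, the Laplacian has discrete spectrum \cite{Ke1}, as in the theorem of Donnelly and Li for manifolds \cite{DL}. The asymptotics of its eigenvalues are studied in \cite{BGK1,BGK2}. These lower bounds and spectral results do not require bounded degrees.

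Keller, Peyerimhoff and Pogorzelski \cite{KPP} carried this theory over to \emph{\PCPSs}. In such a complex any two faces lie in a convex tessellated plane, called an apartment, and curvature is measured inside the apartments. The class contains all $2$-dimensional Euclidean and hyperbolic buildings. Their isoperimetric theorem \cite[Theorem~3.8]{KPP} states that the Cheeger constant $\al$ is positive under three assumptions: the sectional corner curvature is negative,\footnote{We follow the statements and numbering of the arXiv version of \cite{KPP}. The one-line summary of this theorem in the survey \cite{Ke2} speaks of face curvature, but the theorem assumes negative corner curvature.} the vertex and face degrees are bounded, and every geodesic ray lies in an apartment. The proof uses Gromov hyperbolicity and a criterion of Cao \cite{C}, and it gives no explicit constant. Cao's criterion was later refined to a characterization in \cite{MR}, again for bounded degrees. The explicit estimates in \cite[Theorem~3.11]{KPP} are positive only if all faces have at least seven sides or all edges lie in at least four faces. The Donnelly-Li theorem \cite[Theorem~4.1]{KPP} is restricted to \emph{balanced} complexes, in which the edges of any one face have comparable thickness. We know of no later improvement of these results for this class of complexes.

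Section~\ref{s:basics} contains the definitions and the local consequences of convexity. There we introduce a curvature $\hk(f)$, the sum over the corners of a face $f$ of the largest sectional curvature at that corner. It is negative if the corner curvature is negative, and it equals the face curvature for tessellations and buildings.

In Section~\ref{s:geometry} we prove that $\hk\le0$ alone implies
\[
|\partial K|\ \ge\ 2\sum_{f\in K}|\hk(f)|
\]
for every finite set $K$ of faces of a locally finite complex. The constant $2$ is optimal, and thickness contributes a further factor. The same method extends Oh's sharp bound (Theorem~\ref{t:iso}). Our main result, Theorem~\ref{t:main}, strengthens \cite[Theorem~3.8]{KPP} in three ways, none of which uses the assumption on rays. In particular, negative corner curvature gives $\al\ge1/(75C)$ for every complex that is balanced with constant $C$, and for bounded degrees negative \emph{face} curvature gives $\al>0$.

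The idea behind the inequality is to build up the complex by adding apartments through a fixed face one at a time. The part already present is locally convex in each new apartment, provided that angles are measured as in the definition of $\hk$. The Gau\ss-Bonnet formula then bounds the curvature of a finite set in the new part by its boundary \emph{within the new part}. These estimates can be summed without loss.

Section~\ref{s:spectrum} treats the Laplacian. We obtain a universal spectral gap (Theorem~\ref{t:gap}). We then remove balancedness from the Donnelly-Li theorem and show that the exact eigenvalue asymptotics, proved in \cite{KPP} for strongly balanced complexes, hold for all balanced ones (Theorem~\ref{t:DL}).

In Section~\ref{s:examples} we evaluate the bounds for buildings and show that negative corner curvature alone does not imply $\al>0$.

\section{Basic definitions}\label{s:basics}

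We first recall the setting of \cite{KPP} and define the curvatures. Then we study how two apartments can meet at a vertex.

\subsection{Polygonal complexes with planar substructures}

A \emph{polygonal complex} $X=(V,E,F)$ is a $2$-dimensional CW-complex whose attaching maps are embeddings and in which two closed cells meet in a single closed cell or not at all. Here $V$, $E$ and $F$ are the sets of vertices, edges and faces. Two distinct faces are \emph{adjacent}, $f\sim g$, if they share an edge. Paths, connectedness, geodesics and the distance $d$ on $F$ refer to this relation. A \emph{planar tessellation} is a polygonal complex homeomorphic to $\R^2$ in which every edge lies in two faces and every vertex has finite degree. Its vertices have degree at least $3$ and its faces have at least $3$ sides.

\begin{dfn}[\cite{KPP}]
A \emph{\PCPS} is a polygonal complex $X$ with a family $\A$ of subcomplexes $\Sigma=(V_\Sigma,E_\Sigma,F_\Sigma)$, the \emph{apartments}, such that
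\begin{itemize}
\item[(PCPS1)] any two faces lie in a common apartment,
\item[(PCPS2)] a geodesic with both ends in an apartment lies in that apartment,
\item[(PCPS3)] every apartment is a planar tessellation.
\end{itemize}
\end{dfn}

By (PCPS2), the distance within an apartment agrees with $d$. We write $|v|$ for the number of edges at a vertex $v$ and $|e|$ for the number of faces containing an edge $e$. A face $f$ has $|\partial f|$ sides and $|f|=\sum_{e\in\partial f}(|e|-1)$ neighbors. \emph{Throughout, $X$ is a {\PCPS} which is locally finite}, that is, all $|v|$ and $|e|$ are finite. Set
\[
m_E(f)=\min_{e\in\partial f}(|e|-1),\qquad M_E(f)=\max_{e\in\partial f}(|e|-1),
\]
\[
m_E=\min_f m_E(f),\quad M_E=\sup_f M_E(f),\quad M_V=\sup_v|v|,\quad M_F=\sup_f|f|.
\]
The complex is \emph{balanced with constant $C$} if $M_E(f)\le Cm_E(f)$ for all $f$. Thus
\begin{equation}\label{e:deg}
M_F<\infty\ \Longrightarrow\ M_E<\infty\ \Longrightarrow\ X\text{ is balanced}.
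\end{equation}

\subsection{Sectional curvature}

Let $|v|_\Sigma$ be the degree of $v$ in an apartment $\Sigma$. For $f\in F_\Sigma$ and a vertex $v$ of $f$, the \emph{sectional corner curvature} and the \emph{sectional face curvature} are
\[
\ka_c^{(\Sigma)}(v,f)=\frac1{|v|_\Sigma}-\frac12+\frac1{|\partial f|},\qquad
\ka^{(\Sigma)}(f)=\sum_{v\in\overline f}\ka_c^{(\Sigma)}(v,f).
\]
The axioms do not require $|v|_\Sigma$ to be independent of $\Sigma$. This leads to the following notion.

\begin{dfn}[Upper face curvature]
For a vertex $v$ of a face $f$, let $|v|_f=\min\{|v|_\Sigma\mid\Sigma\in\A,\ f\in F_\Sigma\}$. We set
\[
\hk(f)=\sum_{v\in\overline f}\ \max_{\Sigma:\,f\in F_\Sigma}\ka_c^{(\Sigma)}(v,f)
=1-\frac{|\partial f|}2+\sum_{v\in\overline f}\frac1{|v|_f}.
\]
\end{dfn}

We write $\ka_c<0$ or $\ka<0$ if the inequality holds everywhere in all apartments. Since $\ka^{(\Sigma)}\le\hk$, we have
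\begin{equation}\label{e:curv}
\ka_c<0\ \Longrightarrow\ \hk<0\ \Longrightarrow\ \ka<0.
\end{equation}
If the vertex degrees do not depend on the apartment, then $\hk=\ka^{(\Sigma)}$ on $F_\Sigma$.

Negative values of these curvatures stay away from zero. For integers $p,d_1,\dots,d_p\ge3$, a negative number of the form $1/d_1-1/2+1/p$ is at most $-1/42$, and a negative number of the form $1-p/2+\sum_i1/d_i$ is at most $-1/1806$, see \cite{Hi}. For $p\ge7$ the latter is also at most $1-p/6\le-p/42$. Hence,
\begin{equation}\label{e:gap}
\ka_c<0\ \Longrightarrow\ |\hk(f)|\ge\frac{|\partial f|}{42},\qquad
\hk<0\ \Longrightarrow\ |\hk(f)|\ge\frac{|\partial f|}{10836}.
\end{equation}

\subsection{Consequences of convexity}

The first lemma is a reformulation of \cite[Lemma~2.6]{KPP}.

\begin{lemma}\label{l:gate}
Let $o\in F$ and $e\in E$. Either all faces containing $e$ have the same distance from $o$, or exactly one is closest to $o$ and all others are one step further away.
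\end{lemma}

\begin{proof}
These faces are pairwise adjacent. If two of them were closer to $o$ than a third, an apartment containing $o$ and the third would contain all three.
\end{proof}

Given a center $o\in F$, let $|f|_+$, $|f|_0$ and $|f|_-$ count the neighbors of $f$ whose distance from $o$ is larger than, equal to and smaller than $d(o,f)$. An edge of $f$ is a \emph{forward edge} if some other face containing it is further from $o$ than $f$. By Lemma~\ref{l:gate}, a forward edge $e$ contributes $|e|-1$ to $|f|_+$, and any other edge contributes at most $1$ to $|f|_-$.

The adjacency graph $G_\Sigma$ on $F_\Sigma$ is the plane dual of $\Sigma$. The faces of $\Sigma$ around a vertex $v$ form a cycle $W_\Sigma(v)$ of length $|v|_\Sigma$ in $G_\Sigma$. Filling each of these cycles with a regular Euclidean polygon $P_v$ of side length one gives the classical polyhedral surface $Y_\Sigma\cong\R^2$, see e.g.\ \cite[Section~3]{Oh}. Its total angle at the point $f\in F_\Sigma$ is
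\begin{equation}\label{e:cone}
\sum_{v\in\overline f}\Big(\pi-\frac{2\pi}{|v|_\Sigma}\Big)=2\pi\big(1-\ka^{(\Sigma)}(f)\big).
\end{equation}

\begin{lemma}\label{l:wheel}
If $\ka^{(\Sigma)}\le0$, then every geodesic of $X$ with both ends in $W_\Sigma(v)$ runs along this cycle.
\end{lemma}

\begin{proof}
The surface $Y_\Sigma$ is complete, as every ball of radius $1/6$ lies in the star of one of its vertices. By \eqref{e:cone} and the Cartan-Hadamard theorem it is a CAT(0) space. The polygon $P_v$ is locally convex, hence convex, and the nearest point projection onto $P_v$ is $1$-Lipschitz, see \cite[II.4.1, II.4.14, II.2.4]{BH}. The projection maps $G_\Sigma$ into the boundary $W_\Sigma(v)$ of $P_v$.

By (PCPS2), the geodesic is a path in $G_\Sigma$. Suppose that it uses an edge outside the cycle. The first such edge starts at a corner of $P_v$ and makes an angle of at least $\pi/3$ with both sides of $P_v$ there. Near this corner $Y_\Sigma$ is a Euclidean cone, so the projection shrinks an initial piece of the edge to at most half its length. We obtain a strictly shorter path in the cycle with the same ends, a contradiction.
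\end{proof}

The next lemma says that the intersection of two apartments is locally convex if the corner of $f$ at $v$ is given the angle $2\pi/|v|_f$.

\begin{lemma}\label{l:angle}
Assume $\hk\le0$. Let $\Sigma,\Sigma'\in\A$ and $v\in V_\Sigma$ be such that some but not all faces of $W_\Sigma(v)$ lie in $\Sigma'$. Then the faces $y_1,\dots,y_b$ of $W_\Sigma(v)$ outside $\Sigma'$ are consecutive, and
\[
\sum_{i=1}^b\frac1{|v|_{y_i}}\ge\frac12.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l:wheel}, the common faces of $W_\Sigma(v)$ and $W_{\Sigma'}(v)$ form an arc $x_1,\dots,x_a$ of both cycles. Let $y_1,\dots,y_b$ and $z_1,\dots,z_c$ be the complementary arcs in $\Sigma$ and $\Sigma'$. We number them so that $x_1,y_1,z_1$ share an edge $e$ at $v$, and $x_a,y_b,z_c$ share another. If $b\ge a$, the sum is at least $b/(a+b)\ge1/2$. So let $b<a$. We use Lemma~\ref{l:wheel} to compute distances.

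The path $x_1,y_1,\dots,y_b,x_a$ leaves $\Sigma'$, so it is not a geodesic. Thus $\min\{a-1,b+1\}<b+1$, which gives $a=b+1$ and $d(x_1,x_a)=b$. The path $x_1,z_1,\dots,z_c,x_a$ leaves $\Sigma$, so $c+1>b$. The path $x_1,y_1,\dots,y_b,z_c$ leaves $\Sigma'$, so $\min\{a,c\}=d(x_1,z_c)<b+1$. Therefore $c=b$.

Now $d(z_b,z_1)=b-1$ and $d(z_b,x_1)=b$. Lemma~\ref{l:gate}, applied to $e$, gives $d(z_b,y_1)=b$. Hence $y_1,\dots,y_b,z_b$ and $y_1,z_1,\dots,z_b$ are both geodesics. An apartment containing $y_1$ and $z_b$ contains all these $2b$ faces, and they close up around $v$. So $v$ has degree $2b$ in that apartment, and $|v|_{y_i}\le2b$ for all $i$.
\end{proof}

\section{Geometry}\label{s:geometry}

We start with the isoperimetric results. The remaining subsections contain their proofs.

\subsection{Cheeger isoperimetric constants}

For finite $K\subset F$, let
\[
\partial K=\{(f,g)\in K\times(F\setminus K)\mid f\sim g\},\qquad \vol(K)=\sum_{f\in K}|f|.
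\]
The \emph{Cheeger constant} $\al$ is the infimum of $|\partial K|/\vol(K)$ over all finite non-empty $K$. Thickness enters our estimates through the number
\[
\tau=\begin{cases}m_E&\text{if all degrees $|v|_\Sigma$ are even,}\\ (m_E+1)/2&\text{otherwise.}\end{cases}
\]
We always have $\tau\ge1$, and buildings belong to the first case.

\begin{thm}\label{t:main}
Let $X$ be a locally finite {\PCPS}.
\begin{itemize}
\item[(a)] If $\ka_c<0$ and $X$ is balanced with constant $C$, then $\al\ge1/(75\,C)$.
\item[(b)] If $\hk<0$ and $M_E<\infty$, then $\al\ge\tau/(5418\,M_E)$.
\item[(c)] If $\ka<0$ and $M_V,M_F<\infty$, then $\al>0$.
\end{itemize}
\end{thm}

By \eqref{e:deg} and \eqref{e:curv}, each of the three parts contains \cite[Theorem~3.8]{KPP}. Example~\ref{ex:unbalanced} shows that the assumptions on the thickness in (a) and (b) cannot be omitted. We do not know whether $M_E<\infty$ suffices in (c). By (b), it does whenever the vertex degrees are independent of the apartment.

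Parts (a) and (b) rest on the following inequalities, which need no upper bound on any degree.

\begin{thm}\label{t:iso}
Let $X$ be a locally finite {\PCPS} and let $K\subset F$ be finite.
\begin{itemize}
\item[(a)] If $\hk\le0$, then
\[
|\partial K|\ge2\tau\sum_{f\in K}|\hk(f)|.
\]
\item[(b)] Let $p,q$ be positive integers with $1/p+1/q\le1/2$. If $|\partial f|\ge p$ for all $f\in F$ and $|v|_\Sigma\ge q$ for all $\Sigma\in\A$, $v\in V_\Sigma$, then
\[
|\partial K|\ge\tau\sigma\sum_{f\in K}(|\partial f|-2),\qquad\text{where }\ \sigma=\sqrt{1-\frac4{(p-2)(q-2)}}.
\]
\end{itemize}
\end{thm}

The regular tessellation by $p$-gons with vertex degree $q$ has $\inf_K|\partial K|/|K|=(p-2)\sigma$, see \cite{HJL,HS}. So $\sigma$ is optimal for all $p,q$, and letting $q\to\infty$ shows that the constant $2$ in (a) is optimal as well. For a single tessellation, (b) gives the lower bounds of Oh \cite{Oh}. Note that the assumptions of (b) imply $\hk\le0$.

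\subsection{Discs with concave sides}

In this subsection we assume $\hk\le0$ and work in a fixed apartment $\Sigma$.

A \emph{disc} is a finite non-empty set $D\subset F_\Sigma$ such that $D$ and $F_\Sigma\setminus D$ are connected. The edges between these two sets form a simple closed curve, the \emph{boundary curve}, and $D$ consists of the faces inside it. Each boundary edge has an \emph{inner face} in $D$ and an \emph{outer face} in $F_\Sigma\setminus D$. Put
\[
\theta_D(v)=\sum_{f\in D,\ v\in\overline f}\frac1{|v|_f}.
\]
Euler's formula gives
\[
\sum_{f\in D}\hk(f)=1+\sum_{v\text{ interior}}\big(\theta_D(v)-1\big)+\sum_{v\text{ boundary}}\Big(\theta_D(v)-\frac12\Big).
\]
Since $\theta_D\ge1$ at interior vertices, we obtain the Gau\ss-Bonnet inequality
\begin{equation}\label{e:GB}
\sum_{f\in D}|\hk(f)|\le\sum_{v\text{ boundary}}\Big(\frac12-\theta_D(v)\Big)-1.
\end{equation}
An arc of the boundary curve is called \emph{concave} if $\theta_D\ge1/2$ at all its vertices, except possibly at its ends.

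\begin{prop}\label{p:disc}
Let $\Sigma_1,\dots,\Sigma_n$, $n\ge0$, be apartments which all contain a face $o\in F_\Sigma$, and let $R=F_\Sigma\setminus\bigcup_jF_{\Sigma_j}$. Let $K\subset R$ be finite, non-empty and connected. Call an edge \emph{free} if it lies between a face of $K$ and a face of $R\setminus K$. Then there is a disc $D\supset K$ whose boundary curve consists of one arc of free edges and at most two concave arcs. The number $\ell$ of edges in the first arc satisfies
\[
\ell>2\sum_{f\in K}|\hk(f)|.
\]
\end{prop}

The point is that two concave arcs suffice, however large $n$ is. The proof needs two facts from plane topology.

\begin{lemma}\label{l:tree}
Let $T$ be a finite tree in the plane. Let a point $z\notin T$ be joined to vertices of $T$, including all leaves, by at least two arcs which meet each other and $T$ only at their ends. Then two of the arcs and a path in $T$ form a Jordan curve $Z$ such that $T$ lies on or inside $Z$.
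\end{lemma}

\begin{proof}
After subdividing the arcs we have a $2$-connected plane graph. Its unbounded face is bounded by a cycle, and every cycle passes through $z$.
\end{proof}

\begin{lemma}\label{l:fill}
Let $D$ be a disc and let $B\subset F_\Sigma\setminus D$ be non-empty and connected. Let $D[B]$ be the union of $D$ and all finite components of $F_\Sigma\setminus(D\cup B)$ adjacent to $D$. Then $D[B]$ is a disc. Those of its boundary edges whose outer face is not in $B$ are consecutive. Each of them is a boundary edge of $D$ whose outer face lies in an infinite component of $F_\Sigma\setminus(D\cup B)$.
\end{lemma}

\begin{proof}
The set $D[B]$ is finite and connected. Since $F_\Sigma\setminus D$ is connected, every component of $F_\Sigma\setminus(D\cup B)$ is adjacent to $B$. So the complement of $D[B]$ is connected. The last assertion follows from the definition.

Suppose that $e_1,e_2,e_3,e_4$ are boundary edges in cyclic order and that exactly $e_1$ and $e_3$ have their outer face in $B$. A path in $B$ and a path in $D[B]$ combine to a cycle in $G_\Sigma$ which crosses the boundary curve exactly at $e_1$ and $e_3$. This cycle surrounds the outer face of $e_2$ or of $e_4$. The infinite component containing that face is disjoint from the cycle and so lies inside it, which is impossible.
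\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:disc}]
Put $A_j=F_\Sigma\cap F_{\Sigma_j}$ and $A=\bigcup_jA_j$. Each $A_j$ contains $o$ and every geodesic from $o$ to one of its faces. Let $D_0$ be the union of $K$ and the finite components of $F_\Sigma\setminus K$. There is exactly one infinite component, so $D_0$ is a disc. Each of its boundary edges is either free or has its outer face in $A$. In the second case we call the edge \emph{blocked}. If no edge is blocked, we take $D=D_0$ and go to Step~4. Otherwise $A$ is disjoint from $D_0$, because it is connected, avoids $K$ and meets the infinite component.

\emph{Step 1. There are $j,k$ such that, with $B=A_j\cup A_k$, the outer face of every blocked edge lies in $B$ or in a finite component of $F_\Sigma\setminus(D_0\cup B)$, and at least one lies in $B$.}
This is clear if only one edge is blocked. Otherwise, take a spanning tree of $G_\Sigma$ in which all paths starting at $o$ are geodesics. Let $T$ be its smallest subtree containing the outer faces of all blocked edges. Its vertices lie in $A$. Join a point inside $D_0$ to these outer faces by disjoint arcs, one through each blocked edge. Lemma~\ref{l:tree} gives a Jordan curve $Z$ through two blocked edges. Choose $j,k$ such that their outer faces lie in $A_j$ and $A_k$. The tree path between these faces is contained in their two geodesics to $o$, hence in $B$. So paths in $F_\Sigma\setminus(D_0\cup B)$ do not meet $Z$. As $T$ lies on or inside $Z$, the claim follows.

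\emph{Step 2.} Let $D_1=D_0[B]$. By Step~1 and Lemma~\ref{l:fill}, we can list the boundary edges of $D_1$ in cyclic order as $e_1,\dots,e_t$ so that $e_1,\dots,e_s$ have their outer face in $B$ and $e_{s+1},\dots,e_t$ are free, where $1\le s\le t$. Exchanging $j$ and $k$ if necessary, we assume that the outer face of $e_1$ is in $A_j$.

\emph{Step 3.} Let $D=D_1[A_j]$. By Lemma~\ref{l:fill}, its boundary curve consists of an arc $\gamma_j$ with outer faces in $A_j$ and a subpath of $e_2,\dots,e_t$ with outer faces not in $A_j$. This subpath splits into an arc $\gamma_k$ with outer faces in $A_k$ and an arc of free edges. So far, either of these two may be empty.

Let $v$ be a vertex of $\gamma_j$ other than an end. The faces of $D$ at $v$ form an arc of $W_\Sigma(v)$ which avoids $A_j$ and has a face of $A_j$ on either side. By Lemma~\ref{l:angle}, they are exactly the faces of $W_\Sigma(v)$ outside $\Sigma_j$, and $\theta_D(v)\ge1/2$. The same argument for $D_1$, which is disjoint from $A_k$, gives $\theta_D\ge\theta_{D_1}\ge1/2$ at the vertices of $\gamma_k$ other than its ends. So both arcs are concave.

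\emph{Step 4.} Apart from the non-end vertices of the concave arcs, the boundary curve has at most $\ell+2$ vertices. Each contributes less than $1/2$ to \eqref{e:GB}. Therefore
\[
\sum_{f\in K}|\hk(f)|\le\sum_{f\in D}|\hk(f)|<\frac{\ell+2}2-1=\frac\ell2.\qedhere
\]
\end{proof}

\subsection{Comparison with regular tessellations}

Under lower degree bounds, the same disc gives the optimal constant.

\begin{prop}\label{p:pq}
Under the assumptions of Theorem~\ref{t:iso}(b), the number $\ell$ in Proposition~\ref{p:disc} satisfies $\ell\ge\sigma\sum_{f\in K}(|\partial f|-2)$.
\end{prop}

We remove the concave arcs by gluing reflected copies of the disc. A similar copy-and-paste procedure appears in \cite{BGK2}. After that we need a version of Oh's theorem for finite plane graphs. We include a short proof, which is modeled on the duality argument for regular tessellations in \cite{HJL}.

A \emph{$(p,q)$-map} is a finite connected plane graph $M$, with loops and multiple edges allowed, whose bounded faces have degree at least $p$ and whose interior vertices have degree at least $q$. Here a vertex is interior if it is not on the unbounded face, and degrees are counted with multiplicity. Let $L(M)$ be the degree of the unbounded face, and let $a(M)$ be the sum of $\deg f-2$ over the bounded faces.

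\begin{lemma}\label{l:map}
If $1/p+1/q\le1/2$, every $(p,q)$-map satisfies $L(M)\ge\sigma a(M)$.
\end{lemma}

\begin{proof}
Since $\sigma$ is symmetric in $p$ and $q$, we may treat $(p,q)$-maps and $(q,p)$-maps together, by induction on the number of edges. Let $M$ have $n_0$ vertices, of which $i$ are interior, and $n_2$ bounded faces. Euler's formula reads
\begin{equation}\label{e:euler}
a(M)+L(M)=2n_0-2.
\end{equation}
The claim is trivial for $n_2=0$. Otherwise $n_0\le i+L(M)$, so $a(M)\le L(M)+2i$.

Delete from the dual graph of $M$ the vertex corresponding to the unbounded face. The components of the remaining graph are $(q,p)$-maps with fewer edges than $M$. Together they have $n_2$ vertices, and their bounded faces correspond to the interior vertices of $M$. The induction hypothesis and \eqref{e:euler}, summed over these components, give
\[
(1+\sigma)(q-2)\,i\le2n_2\le\frac{2a(M)}{p-2}.
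\]
Since $4/((p-2)(q-2))=1-\sigma^2$, this means $2i\le(1-\sigma)a(M)$. Hence $L(M)\ge a(M)-2i\ge\sigma a(M)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pq}]
By Proposition~\ref{p:disc} we have $\ell\ge1$. We glue $N$ copies of $D$ to a closed topological disc $M$. If there is no concave arc, let $N=1$. If there is one, glue $N=2$ copies along it. If there are two, they have a common end $z$, and we arrange $N=2q$ copies around $z$, glued alternately along the first and the second arc.

At a non-end vertex of a concave arc, $D$ has at least $q/2$ faces, because each contributes at most $1/q$ to $\theta_D\ge1/2$. Such a vertex has degree at least $q$ in $M$. So $M$ is a $(p,q)$-map with $L(M)=N\ell$ and $a(M)=N\sum_{f\in D}(|\partial f|-2)$. Now apply Lemma~\ref{l:map} and use $K\subset D$.
\end{proof}

\subsection{From apartments to the complex}

Enumerate the faces as $o=f_1,f_2,\dots$ and choose apartments $\Sigma_i$ containing $o$ and $f_i$. The sets
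\[
R_i=F_{\Sigma_i}\setminus\bigcup_{j<i}F_{\Sigma_j}
\]
partition $F$. We call two adjacent faces \emph{partners} if they lie in the same $R_i$. A face has at most one partner across each of its edges. Let $\nu(K)$ be the number of pairs of partners in $\partial K$.

For a symmetric weight $b\ge0$ on pairs of adjacent faces and a finitely supported function $\ph$ on $F$, put
\[
Q_b(\ph)=\sum_{\{f,g\}:\,f\sim g}b(f,g)\,|\ph(f)-\ph(g)|^2.
\]
We write $Q$ if $b\equiv1$, so that $Q(1_K)=|\partial K|$.

\begin{lemma}\label{l:weight}
There is a weight $b$ such that $\sum_gb(f,g)\le|\partial f|$ for all $f$, $Q\ge\tau Q_b$, and $Q_b(1_K)\ge\nu(K)$ for all finite $K$.
\end{lemma}

\begin{proof}
Suppose first that all degrees $|v|_\Sigma$ are even. Let $b(f,g)=1/(|e|-1)$, where $e$ is the common edge. The first two properties are clear. Each $G_{\Sigma_i}$ is bipartite, so partners have different distances from $o$. By Lemma~\ref{l:gate}, every pair of partners across $e$ includes the unique face at $e$ closest to $o$. So there is at most one such pair. If $K$ contains $k$ of the faces at $e$ and $0<k<|e|$, then $e$ contributes $k(|e|-k)/(|e|-1)\ge1$ to $Q_b(1_K)$. This gives the third property.

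In the other case, let $b=1$ on partners and $b=0$ elsewhere. Only the second property needs a proof. Let $\ph_1,\dots,\ph_n$ be the values of $\ph$ on the $n\ge m_E+1$ faces at an edge, and let $\mu$ be their mean. The pairs of partners at this edge are disjoint, so
\[
\sum_{i<j}|\ph_i-\ph_j|^2=n\sum_i|\ph_i-\mu|^2\ge\frac n2\sum_{\{i,j\}\text{ partners}}|\ph_i-\ph_j|^2.
\]
It remains to sum over the edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iso}]
Apply Proposition~\ref{p:disc} to each component of each set $K\cap R_i$, with $\Sigma=\Sigma_i$ and $R=R_i$. A free edge of such a component separates one of its faces from a partner outside $K$. No pair arises twice in this way. Summing, and using Proposition~\ref{p:pq} in case (b), we get
\begin{equation}\label{e:nu}
\nu(K)\ge2\sum_{f\in K}|\hk(f)|\qquad\text{and}\qquad\nu(K)\ge\sigma\sum_{f\in K}(|\partial f|-2),
\end{equation}
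respectively. By Lemma~\ref{l:weight}, $|\partial K|\ge\tau\nu(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a) and (b)]
Part (b) follows from Theorem~\ref{t:iso}(a), \eqref{e:gap} and $|f|\le M_E|\partial f|$.

For (a) we use the following result of Baues and Peyerimhoff \cite{BP1,BP2}. In a planar tessellation with non-positive corner curvature and any center, every face satisfies $|f|_+\ge1$, $|f|_0\le2$ and $|f|_-\le2$. (See Theorem~3.1, Proposition~3.5 and the proof of Theorem~3.11 in \cite{KPP}.) We apply it to an apartment containing $o$ and $f$, which contains all neighbors of $f$ that are closer to $o$. Thus $|f|_-\le2$ holds in $X$, and $f$ has at least $\max\{1,|\partial f|-4\}\ge|\partial f|/5$ forward edges. It follows that
\[
|f|_+\ge\frac{m_E(f)|\partial f|}5\ge\frac{|f|}{5C}.
\]
As in \cite{DKa}, we sum $|f|_+-|f|_-$ over $K$. Pairs inside $K$ cancel, so
\[
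|\partial K|\ge\sum_{f\in K}(|f|_+-|f|_-)\ge\frac{\vol(K)}{5C}-2|K|.
\]
Theorem~\ref{t:iso}(a) and \eqref{e:gap} give $|K|\le7|\partial K|$. Hence $\vol(K)\le75\,C|\partial K|$.
\end{proof}

\subsection{Negative face curvature}

The last part of Theorem~\ref{t:main} needs a different argument. As in \cite{C,MR}, the expansion comes from diverging geodesic rays. However, we use hyperbolicity only inside single apartments.

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
All constants in this proof are positive and depend only on $M_V$ and $M_F$. In the construction of $Y_\Sigma$, replace the Euclidean polygons by regular hyperbolic polygons of side length $s$. Only finitely many configurations of polygons occur around the points $f$, and their angles tend to the Euclidean ones as $s\to0$. By \eqref{e:cone}, we can fix $s$ and $\eta\in(0,\pi)$ such that all total angles are at least $2\pi+\eta$.

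Then every $Y_\Sigma$ is a complete CAT($-1$) space in which geodesics extend to rays \cite[Chapter~II.5]{BH}. The polygons come from one finite list of shapes. Therefore their diameters are bounded by a constant $\rho$, and the inclusions $(F_\Sigma,d)\to Y_\Sigma$ are quasi-isometries with uniform constants \cite[Chapter~I.7]{BH}.

Let $K\subset F$ be finite, choose $o\in F\setminus K$ and let $L$ be large. For $x\in K$ fix an apartment $\Sigma_x$ containing $o$ and $x$. In $Y_{\Sigma_x}$, the directions in which the segment $[o,x]$ extends beyond $x$ contain an arc of length $\eta$. Consider two extensions which make an angle $\psi$ at $x$. By the CAT($-1$) inequality, the distance $r$ between their points at distance $L$ from $x$ satisfies
\[
\sinh(r/2)\ge\sinh L\,\sin(\psi/2).
\]
So we find at least $c_1e^L$ such points with mutual distances larger than $2\rho$. Move each of them by at most $\rho$ to a point of $F_{\Sigma_x}$. We get a set $S(x)\subset F_{\Sigma_x}$ with $|S(x)|\ge c_1e^L$. For $y\in S(x)$ we have $d(x,y)\le c_2L$, and the segment $[o,y]$ in $Y_{\Sigma_x}$ passes within distance $\rho$ of $x$.

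For each $y\in F$ fix one geodesic $\gamma_y$ of $X$ from $o$ to $y$. If $y\in S(x)$, then $\gamma_y$ lies in $\Sigma_x$ by (PCPS2), and it is a quasi-geodesic in $Y_{\Sigma_x}$ with uniform constants. It therefore has uniformly bounded Hausdorff distance from $[o,y]$, see \cite[III.H.1.7]{BH}. Thus there is a constant $\delta$ and a face $g$ of $\gamma_y$ with $d(x,g)\le\delta$ and $d(g,y)\le c_2L+\delta$. Since $\gamma_y$ does not depend on $x$ and $M_F<\infty$, each face $y$ belongs to at most $c_3L$ of the sets $S(x)$.

Fix $L$ with $c_1e^L\ge2c_3L$. Then $\bigcup_{x\in K}S(x)$ has at least $2|K|$ elements, so at least $|K|$ faces outside $K$ lie within distance $c_2L$ of $K$. Each of them is within this distance of the second face of a pair in $\partial K$. Hence $|K|\le(M_F+1)^{c_2L}|\partial K|$. As $\vol(K)\le M_F|K|$, we conclude that $\al>0$.
\end{proof}

\section{Spectral theory}\label{s:spectrum}

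We now consider the Laplacian
\[
\Delta\ph(f)=\sum_{g\sim f}(\ph(f)-\ph(g))
\]
on $\ell^2(F)$. It is essentially selfadjoint on the finitely supported functions \cite[Theorem~1.3.1]{Woj}, where its quadratic form is $Q$. So it suffices to prove form inequalities for these functions.

\subsection{The bottom of the spectrum}

The bottom $\lm_0(\Delta)$ of the spectrum is positive for $\hk<0$, even in cases where $\al=0$.

\begin{thm}\label{t:gap}
Let $X$ be a locally finite {\PCPS}. If $\hk<0$, in particular if $\ka_c<0$, then $\lm_0(\Delta)\ge5\cdot10^{-8}\,\tau$. Under the assumptions of Theorem~\ref{t:iso}(b),
\[
\lm_0(\Delta)\ge\tau\left(p-2\sqrt{p-1+\frac{p-2}{q-2}}\right).
\]
\end{thm}

\begin{proof}
Let $b$ be the weight from Lemma~\ref{l:weight}. By \eqref{e:nu} and \eqref{e:gap}, we have $Q_b(1_K)\ge\beta\sum_{f\in K}|\partial f|$ with $\beta=1/5418$ in the first case and $\beta=(1-2/p)\sigma$ in the second. We apply the usual Cheeger argument \cite{DKe,Fu} to $Q_b$. Let $\ph\ge0$ be finitely supported and $m=\sum_f|\partial f|\ph(f)^2$. Integrating over the level sets of $\ph^2$ and using the Cauchy-Schwarz inequality, we get
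\[
\beta m\le\sum_{\{f,g\}}b(f,g)\,|\ph(f)^2-\ph(g)^2|\le Q_b(\ph)^{1/2}\big(2m-Q_b(\ph)\big)^{1/2}.
\]
Therefore $Q(\ph)\ge\tau Q_b(\ph)\ge\tau(1-\sqrt{1-\beta^2})\,m$. Since $Q(|\ph|)\le Q(\ph)$ for arbitrary $\ph$, the claims follow from $|\partial f|\ge3$ and $|\partial f|\ge p$, respectively.
\end{proof}

\subsection{Discreteness of spectrum and eigenvalue asymptotics}

Let $D_F$ be the operator of multiplication by $|f|$. We write $\lm_n(\cdot)$, $n\ge0$, for the eigenvalues of an operator in increasing order, with multiplicity. Limits in $f$ are taken as $f$ leaves every finite set. As in \cite{KPP}, let
\[
\ka_\infty=\inf_{K\subset F\text{ finite}}\ \sup_{\Sigma\in\A,\ f\in F_\Sigma\setminus K}\ka^{(\Sigma)}(f).
\]

\begin{thm}\label{t:DL}
Let $X$ be a locally finite {\PCPS} such that $\ka_\infty=-\infty$.
\begin{itemize}
\item[(a)] The spectrum of $\Delta$ is purely discrete.
\item[(b)] If $X$ is balanced, or more generally if $M_E(f)/|f|\to0$, then $\lm_n(\Delta)/\lm_n(D_F)\to1$.
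\item[(c)] If $M_E<\infty$, then $\lm_n(\Delta)=\lm_n(D_F)+O\big(\sqrt{\lm_n(D_F)}\big)$.
\end{itemize}
\end{thm}

In \cite[Theorem~4.1]{KPP}, part (a) is obtained for balanced complexes, and the limit in (b) under the assumption $m_E(f)/M_E(f)\to1$. For planar graphs, (c) is proved with an explicit constant in \cite{BGK2}. Note that we allow positive curvature on finitely many faces.

The proof uses the following lemma. Sharper bounds outside a finite set are known for a single planar graph \cite[Theorem~1.1]{BGK2}. Here we need one bound for all apartments at once.

\begin{lemma}\label{l:forward}
Suppose that only $N_0<\infty$ faces of $X$ have at most ten sides. Then, for any center $o$, all but at most $N=8N_0+12$ edges of each face are forward edges.
\end{lemma}

\begin{proof}
Let $f\ne o$ and let $\Sigma$ contain $o$ and $f$. The edges of $f$ which are not forward correspond to the neighbors $g_1,\dots,g_k$ of $f$ in $\Sigma$ with $d(o,g_i)\le d(o,f)$. We may assume $k\ge2$. Take a spanning tree of $G_\Sigma$ in which all paths starting at $o$ are geodesics. Its smallest subtree containing all $g_i$ avoids $f$. By Lemma~\ref{l:tree}, there is a cycle $Z$ in $G_\Sigma$ through $f$ such that all $g_i$ lie on or inside $Z$. Moreover, $Z\setminus\{f\}$ is a path in the tree and so consists of at most two disjoint geodesics. Let $I$ be the set of vertices of $G_\Sigma$ strictly inside $Z$.

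A face has at most three neighbors on any geodesic. Thus $k\le|I|+6$, and we may assume $I\ne\emptyset$. In the plane graph on $Z\cup I$, contract each of the geodesics to a point and delete loops and repeated edges. We obtain a simple planar graph with at most $|I|+3$ vertices, in which $g\in I$ has degree at least $|\partial g|-4$. By Euler's formula, its degrees sum to at most $6|I|+6$. Hence
\[
|I|-8N_0\le\sum_{g\in I}(|\partial g|-10)\le6,
\]
and $k\le8N_0+12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:DL}]
Since $\ka^{(\Sigma)}(f)\ge1-|\partial f|/2$, we have $|\partial f|\to\infty$. Fix a center. Lemma~\ref{l:forward} gives
\[
|f|_-\le N,\qquad|f|_+\ge|\partial f|-N,\qquad|f|_0\le|f|-|f|_+\le NM_E(f).
\]
Let $D_+$ and $D_E$ be the operators of multiplication by $|f|_+$ and $M_E(f)$. Write $Q=Q'+Q''$, where $Q''$ is the sum over the pairs of faces with equal distance from the center. In the sense of forms, $0\le Q''\le2ND_E$.

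The form $Q'$ is the sum of $|\ph(f)-\ph(g)|^2$ over the pairs in which $g$ is further from the center than $f$. Over these pairs, $\sum|\ph(f)|^2=\langle D_+\ph,\ph\rangle$ and $\sum|\ph(g)|^2\le N\|\ph\|^2$. For $0<\eps<1$, the inequality $2|st|\le\eps|s|^2+\eps^{-1}|t|^2$ therefore gives
\[
(1-\eps)D_+-\frac N\eps\le Q'\le(1+\eps)D_++\frac{2N}\eps.
\]
As $|f|_+\to\infty$ and $Q\ge Q'$, the min-max principle proves (a). Moreover,
\begin{equation}\label{e:forms}
(1-\eps)D_F-ND_E-\frac N\eps\le\Delta\le(1+\eps)D_F+2ND_E+\frac{2N}\eps.
\end{equation}

If $X$ is balanced with constant $C$, then $M_E(f)/|f|\le C/|\partial f|\to0$. Whenever $M_E(f)/|f|\to0$, there is a constant $C_\eps$ with $2ND_E\le\eps D_F+C_\eps$. By \eqref{e:forms} and the min-max principle, all limit points of $\lm_n(\Delta)/\lm_n(D_F)$ lie in $[1-2\eps,1+2\eps]$. This proves (b).

If $M_E<\infty$, then \eqref{e:forms} yields
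\[
|\lm_n(\Delta)-\lm_n(D_F)|\le\eps\lm_n(D_F)+2NM_E+\frac{2N}\eps.
\]
The choice $\eps=\lm_n(D_F)^{-1/2}$ proves (c).
\end{proof}

\section{Examples}\label{s:examples}

We first specialize the estimates to buildings. Then we construct complexes which are not balanced.

\subsection{Hyperbolic buildings}

Every $2$-dimensional hyperbolic building is a {\PCPS}, see \cite[Section~5]{KPP}.

\begin{example}
Let $X$ be a locally finite hyperbolic building whose chambers are copies of a compact Coxeter $p$-gon $P$ with angles $\pi/m_1,\dots,\pi/m_p$. The polygon need not be regular, so some corners may have positive curvature. The vertex degrees in the apartments are $2m_1,\dots,2m_p$. Hence $\tau=m_E$ and $\hk=-\mathrm{area}(P)/2\pi$, and Theorem~\ref{t:iso}(a) gives
\[
|\partial K|\ge\frac{m_E}{\pi}\,\mathrm{area}(P)\,|K|.
\]
For Bourdon's buildings, $P$ is right-angled, $p\ge5$ and $m_E=M_E$. Here Theorem~\ref{t:iso}(b) with $q=4$ gives
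\[
\al\ge\frac{\sqrt{(p-2)(p-4)}}p.
\]
For all $p$ and every thickness, this exceeds both bounds $1-6/p$ and $(m_E-2)/(p\,m_E)$ of \cite[Theorem~3.11]{KPP}.
\end{example}

\subsection{Complexes of unbounded thickness}

Let $\Sigma_0$ be a planar tessellation in which all vertices have degree $4$ and all faces have at least six sides. A \emph{line} is a maximal edge path which goes straight through every vertex. By \eqref{e:GB}, every disc has at least six boundary vertices which belong to only one of its faces. It follows that lines are simple and bi-infinite, that a line meets a closed face in one edge or not at all, and that the lines crossing a given line at its various vertices are pairwise disjoint. Let $\Lambda_n$, $n\in\Z$, be the lines crossing one fixed line, in their natural order. Let $S_n$ be the strip between $\Lambda_n$ and $\Lambda_{n+1}$.

Put $k_n=n$ for even $n\ge2$ and $k_n=1$ otherwise. Take a tree with a height function onto $\Z$ such that each vertex of height $n$ has one neighbor of height $n-1$ and $k_n$ neighbors of height $n+1$. Replace each vertex of height $n$ by a copy of $\Lambda_n$, and each edge between heights $n$ and $n+1$ by a copy of $S_n$. This defines a locally finite polygonal complex $X$ with a projection onto $\Sigma_0$. The bi-infinite geodesics of the tree give planar tessellations with vertex degree $4$. We take them as apartments, so (PCPS1) and (PCPS3) hold.

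To check (PCPS2), consider a path of faces which leaves an apartment across an edge $e$ and first returns across an edge $e'$. Both edges lie in the same copy of some $\Lambda_n$. Let $r\ge0$ be the number of vertices between them. The projection of the part outside the apartment must cross $r$ disjoint lines. So the excursion has length at least $r+2$, including the steps across $e$ and $e'$. Inside the apartment, its ends are joined along $\Lambda_n$ in at most $r+1$ steps. Thus the path is not a geodesic.

Hence $X$ is a {\PCPS} with $\ka_c\le-1/12$. It is not balanced, since $m_E(f)=1$ for all $f$ and $M_E=\infty$.

\begin{example}\label{ex:unbalanced}
Let $\Sigma_0$ be the tessellation of the hyperbolic plane by regular right-angled hexagons. For even $n\ge2$, let $K_n$ consist of the $n+1$ faces at one edge of a copy of $\Lambda_n$. Then $|\partial K_n|=5(n+1)$ and $\vol(K_n)=(n+1)(n+5)$. So $\al=0$, although the corner curvature is constant and negative. Nevertheless, Theorem~\ref{t:gap} gives $\lm_0(\Delta)\ge6-2\sqrt7>0$.
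\end{example}

\begin{example}
Choose $\Sigma_0$ such that $|\partial f|\to\infty$. Each face has only finitely many copies in $X$, so $\ka_\infty=-\infty$. By Theorem~\ref{t:DL}, the spectrum of $\Delta$ is purely discrete. As $X$ is not balanced, this case is not covered by \cite[Theorem~4.1]{KPP}.
\end{example}

\end{document}
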